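# A short proof of the nonlinear Stein theorem with variable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallick and Sil recently proved that solutions of $\operatorname{div}(a(x)|Xu|^{p(x)-2}Xu)=f$, in Euclidean spaces and Heisenberg groups, have continuous gradient when $f\in L^{Q,1}$ and the mean oscillations of $a$ and $p$ are summable, with a logarithmic weight for $p$. We derive this theorem from one blow-up lemma and an elementary recursion. The proof needs no Gehring lemma, no comparison problems and no excess decay theorem. The only nonlinear regularity input is that, for each constant $p$, $p$-harmonic functions have continuous gradient. The method also shows that Dini continuity of the exponent suffices, in place of log-Dini continuity.

## 1. Introduction

Let $\mathbb G$ be $\mathbb R^n$ or the Heisenberg group $\mathbb H^n$. Let $X=(X_1,\dots,X_m)$ be the gradient or the left-invariant horizontal gradient, and let $Q$ be the homogeneous dimension. Thus $(m,Q)$ is $(n,n)$ or $(2n,2n+2)$. Divergence and Sobolev spaces are taken with respect to $X$. The balls $B_r(x)$ are Euclidean or Carnot–Carathéodory balls, with $B_r=B_r(0)$ and $B=B_1$. We write $\langle g\rangle_E$ for the mean of $g$ over $E$, and

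$$A_p(z)=|z|^{p-2}z,\qquad \omega_g(x,r)=\inf_{c}\big\langle |g-c|^2\big\rangle_{B_r(x)}^{1/2}.$$

Throughout, $\Omega\subset\mathbb G$ is open, and $a:\Omega\to[\nu,L]$ and $p:\Omega\to[\alpha,\beta]$ are measurable, with $0<\nu\le L<\infty$ and $1<\alpha\le\beta<\infty$. We assume $f\in L^{Q,1}(\Omega)$, that is, $\int_0^\infty|\{|f|>s\}|^{1/Q}ds<\infty$. The function $u\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ is a distributional solution of

$$\operatorname{div}\big(a(x)A_{p(x)}(Xu)\big)=f\quad\text{in }\Omega. \tag{1}$$

**Theorem 1.** *Suppose that, locally uniformly in $x\in\Omega$,*

$$\int_0^R\omega_a(x,r)\frac{dr}r+\log\frac1R\int_0^R\omega_p(x,r)\frac{dr}r\longrightarrow0\qquad(R\to0). \tag{2}$$

*Then $Xu$ has a continuous representative in $\Omega$.*

### Previous results

For the Euclidean Laplacian the result goes back to Stein [19]. Kuusi and Mingione [10] proved it for constant $p$ and Dini continuous $a$. Ok [17] allowed log-Dini continuous exponents. For $f=0$, Baroni [2] treated Sobolev–Lorentz conditions on $a$ and $p$. Also for $f=0$, Hästö, Lee and Ok [8] treated general nonlinearities under Dini conditions on $L^q$ mean oscillations, $q>2$. In $\mathbb H^n$, Mallick and Sil proved the constant exponent case [12] and the analogue of Baroni's theorem [13].

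The best previous result for (1) is the main theorem of Mallick and Sil [14, Theorems 1 and 2]. It gives the conclusion of Theorem 1 if, for every $1<q<\infty$ and every small $\tau>0$,

$$\sum_{j\ge0}\Big(\omega_{a,q}(x,\tau^jr)+\log\frac1{\tau^jr}\;\omega_{p,q}(x,\tau^jr)\Big)\longrightarrow0\qquad(r\to0)$$

locally uniformly in $x$. Here $\omega_{g,q}$ is the $L^q$ mean oscillation, over Korányi balls in the case of $\mathbb H^n$.

**Theorem 1 contains this result.** Indeed, take $q=2$ and a single $\tau$, and use

$$\int_0^R\phi(r)\frac{dr}r=\int_{\tau R}^R\sum_{j\ge0}\phi(\tau^jr)\frac{dr}r,\qquad \log\frac1R\le\log\frac1{\tau^jr}\quad(r\le R).$$

This gives (2). The choice of balls does not matter, because the two distances are equivalent.

### What is new

The main contribution is the proof. The proof in [14], the only earlier one we know, combines:

- interior and boundary higher integrability estimates;
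- two successive comparison problems, linearized in four separate cases;
- the $C^1$ theory of the homogeneous variable exponent equation [13];
- the excess decay theorem of [12], with constants uniform in $p$;
- the exit time iteration of [10].

Here Lemma 3 and its rescaled form, Lemma 4, replace the first four items. The recursion (17) replaces the last. There is no distinction between $p<2$ and $p>2$. The proof is complete at the end of Section 5.

Section 6 adds a short argument for the following stronger statement, which we have not found in the literature.

**Theorem 2.** *In Theorem 1 the factor $\log(1/R)$ may be deleted from (2), provided $\log(1/R)\operatorname{osc}_{B_R(x)}p\to0$ locally uniformly. In particular, it suffices that $a$ and $p$ be Dini continuous.*

### Results used

Besides standard real analysis, we use three published facts. Primes on exponents denote Hölder conjugates.

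**(S)** For $Q\ge2$ and $v\in W^{1,1}(B)$, we have $\|v-\langle v\rangle_B\|_{L^{Q'}(B)}\le C\|Xv\|_{L^1(B)}$. The embedding $W^{1,1}(B)\subset L^1(B)$ is compact. See [7].

**(R)** If $p\in(1,\infty)$ is constant, $v\in W^{1,p}(B)$ and $\operatorname{div}A_p(Xv)=0$, then $Xv$ is continuous in $B$. See [4] for $\mathbb R^n$ and [16, Theorem 1.3] for $\mathbb H^n$.

**(L)** If $M$ is a constant symmetric positive definite matrix, distributional solutions of $\operatorname{div}(MXv)=0$ are smooth. This is Hörmander's theorem [9] for the fields $M^{1/2}X$.

Fact (R) is also the starting point of the earlier proofs. We use (R) and (L) without any estimate.

### Sources of the ideas

Improvement of flatness by compactness is classical; see Evans [6] and Caffarelli [3]. Banerjee and Munive [1] used it for gradient continuity of the normalized $p$-Poisson equation. We identify the blow-up limit by the div–curl argument of Murat and Tartar and by Minty's trick [15]. The functions $G$ below are a form of the shifted N-functions of [5].

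The compact family $A_{p,\zeta}$, with a variable choice of scale, also appears in Ma, Wang and Zhu [11, §§4.3–4.4]. They use it for Euclidean $p$-harmonic functions with constant $p>2$ and bounded gradients. The separation of scales with small and large gradient comes from [10].

## 2. Three routine facts about the data

Enlarging $[\alpha,\beta]$, we assume $\alpha\le2\le\beta$. Unless indicated otherwise, constants depend only on $\mathbb G,\alpha,\beta,\nu,L$. Fix an open set $U\Subset\Omega$. All radii $R$ satisfy $4R<\min\{1,\operatorname{dist}(U,\partial\Omega)\}$.

**The coefficients.** For $g=a$ or $g=p$ put

$$I_g(R)=\sup_{x\in U}\int_0^{4R}\omega_g(x,r)\frac{dr}r .$$

Since $\omega_g(x,r)\le C\omega_g(x,s)$ for $r\le s\le2r$, we have

$$\sum_j\omega_g(x,r_j)\le CI_g(R)\qquad\text{if }x\in U,\quad r_0\le2R,\quad r_{j+1}\le r_j/2. \tag{3}$$

Let $y\in B_R(x)\subset U$ be a Lebesgue point of $g$. As in Spanne [18], telescope the means of $g$ along $B_{2R}(x)\supset B_R(y)\supset B_{R/2}(y)\supset\cdots$. By (3), $|g(y)-\langle g\rangle_{B_{2R}(x)}|\le CI_g(R)$. So $g$ has a continuous representative, and

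$$\operatorname{osc}_{B_R(x)}g\le CI_g(R)\qquad\text{if }B_R(x)\subset U. \tag{4}$$

In particular, (2) makes $p$ locally log-Hölder continuous.

If $\mathbb G=\mathbb R$, both theorems now follow, because $aA_p(u')$ is a primitive of $f\in L^1$. From now on $Q\ge2$.

**The right-hand side.** Put $\theta=(\alpha Q')'\in(1,Q)$ and

$$F(x,r)=r\big\langle|f|^\theta\big\rangle_{B_r(x)}^{1/\theta},\qquad I_f(R)=\sup_{x\in U}\int_0^{4R}F(x,r)\frac{dr}r .$$

Then (3) also holds for $F$ and $I_f$. Minkowski's inequality, applied to $|f|=\int_0^\infty\mathbf 1_{\{|f|>s\}}ds$, gives

$$\frac{F(x,r)}r\le C\int_0^\infty\min\big\{1,\ r^{-Q}|\{|f|>s\}|\big\}^{1/\theta}ds .$$

The right side is independent of $x$. Since $\theta<Q$, its integral over $0<r<\infty$ equals $C\int_0^\infty|\{|f|>s\}|^{1/Q}ds<\infty$. Hence $I_f(R)\to0$ as $R\to0$.

**Test functions.** Equation (1) may be tested with any compactly supported $\varphi\in W^{1,p(\cdot)}(\Omega)$. We recall Zhikov's argument [20], allowing constants to depend on $\varphi$ and $p$.

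Let $\varphi_\varepsilon(x)=\int J_\varepsilon(y)\varphi(y^{-1}x)\,dy$, where $J_\varepsilon$ is a standard mollifier supported in $B_\varepsilon$. Then $X\varphi_\varepsilon=(X\varphi)_\varepsilon$ and $|X\varphi_\varepsilon|\le C\varepsilon^{-Q}$. The points $y^{-1}x$ in the integral lie within distance $C\sqrt\varepsilon$ of $x$, so $p$ varies among them by at most $C/\log(1/\varepsilon)$. Jensen's inequality for the infimum of these exponents gives

$$|X\varphi_\varepsilon|^{p}\le C\big(1+(|X\varphi|^{p})_\varepsilon\big).$$

By Vitali's theorem, $X\varphi_\varepsilon\to X\varphi$ in $L^{p(\cdot)}$. Also $\varphi_\varepsilon\to\varphi$ in $L^{Q'}$, and $f\in L^Q$. So we can pass to the limit in the weak formulation.

## 3. The blow-up lemma

For a constant $p\in[\alpha,\beta]$ and $\zeta\in\mathbb R^m$ with $|\zeta|\le1$, put $t=1-|\zeta|$ and

$$A_{p,\zeta}(z)=\begin{cases}t^{-1}\big(A_p(\zeta+tz)-A_p(\zeta)\big),&t>0,\\[2pt] DA_p(\zeta)z=z+(p-2)(\zeta\cdot z)\zeta,&t=0.\end{cases}$$

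This map is monotone in $z$ and jointly continuous in $(p,\zeta,z)$. Thus the $p$-Laplacians and their linearizations form a single compact family.

Its growth is described by

$$G(s)=G_{p,t}(s)=(1-t+ts)^{p-2}s^2,\qquad G(0)=0 .$$

Indeed, the eigenvalues of $DA_p(z)$ are comparable to $|z|^{p-2}$, and $\int_0^1|\zeta+sv|^{p-2}ds$ is comparable to $(|\zeta|+|v|)^{p-2}$. This gives the usual inequalities

$$C^{-1}G(|z|)\le A_{p,\zeta}(z)\cdot z\le|A_{p,\zeta}(z)|\,|z|\le CG(|z|). \tag{5}$$

We have $G(1)=1$ and $\alpha\le sG'(s)/G(s)\le\beta$, so $G(s)/s$ is increasing. For $s\ge1$ we have $s^\alpha\le G(s)\le s^\beta$ and, directly from the definition, $s^2\le(1+ts)G(s)$. Hence for all $s>0$,

$$s^\alpha\le1+G(s),\qquad \big(G(s)/s\big)^{\beta'}\le1+G(s),\qquad s\le1+\sqrt{G(s)}+tG(s). \tag{6}$$

Considering $\tilde s\le\varepsilon s$ and $s<\tilde s/\varepsilon$ separately gives Young's inequality

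$$\frac{G(s)}s\,\tilde s\le\varepsilon G(s)+\varepsilon^{1-\beta}G(\tilde s)\qquad(0<\varepsilon\le1). \tag{7}$$

Finally, if $w\in W^{1,1}(B)$ has median zero, then

$$\|G(|w|)\|_{L^{Q'}(B)}\le C\int_BG(|Xw|). \tag{8}$$

To prove this, let $v=\min\{w^\pm,N\}$. Since $G(v)$ vanishes on at least half of $B$, (S) and (7) give

$$\|G(v)\|_{Q'}\le C\int_BG'(v)|Xv|\le C\varepsilon\int_BG(v)+C\varepsilon^{1-\beta}\int_BG(|Xw|).$$

Fix $\varepsilon$ small, absorb the first term, and let $N\to\infty$. Note that (8) covers the powers $s^p=G_{p,1}(s)$.

**Lemma 3.** *There is $\delta\in(0,\frac12]$, depending only on $\mathbb G,\alpha,\beta$, with the following property. Let $|\zeta|<1$, $t=1-|\zeta|$ and $p_0\in[\alpha,\beta]$. Let $p:B\to[\alpha,\beta]$, $b,g:B\to\mathbb R$ and $H:B\to\mathbb R^m$ be measurable, with*

$$\|p-p_0\|_\infty,\quad\|b-1\|_\infty,\quad\|H\|_2,\quad t\|H\|_\infty,\quad\|g\|_\theta\ \le\ \delta. \tag{9}$$

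*Put $\mathcal A(y,z)=b(y)A_{p(y),\zeta}(z)$. Suppose $w\in W^{1,p(\cdot)}(B)$ satisfies*

$$\operatorname{div}\big(\mathcal A(y,Xw)+H\big)=g,\qquad\big\langle\mathcal A(y,Xw)\cdot Xw\big\rangle_B\le1, \tag{10}$$

*where the equation may be tested with $\psi$ and $\psi w$ for all $\psi\in C_c^\infty(B)$. Then there are $\rho\in[\delta,\frac12]$ and $z\in\mathbb R^m$ with $|z|\le1/\delta$ such that*

$$\big\langle(\mathcal A(y,Xw)-\mathcal A(y,z))\cdot(Xw-z)\big\rangle_{B_\rho}\le\tfrac14\big(|\zeta+tz|+t/2\big)^{p_0-2}. \tag{11}$$

*Proof.* Suppose there are counterexamples for $\delta=1/k$, and index them by $k$. Subtracting constants, we may assume that each $w_k$ has median zero. Along a subsequence, $\zeta_k\to\zeta$, $t_k\to t\in[0,1]$ and $p_{0,k}\to\bar p$. Put

$$A=A_{\bar p,\zeta},\qquad \sigma_k=\mathcal A_k(y,Xw_k),\qquad G_k=G_{p_k(y),t_k}.$$

Then $\mathcal A_k(y,z)\to A(z)$, uniformly in $y$ and locally uniformly in $z$.

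*Step 1: compactness.* By (5) and (10), $\int_BG_k(|Xw_k|)\le C$. By (5) and (6), $Xw_k$ is bounded in $L^\alpha$ and $\sigma_k$ is bounded in $L^{\beta'}$. By (8), $w_k$ is bounded in $L^{\alpha Q'}=L^{\theta'}$. Using (S) and passing to a subsequence, we obtain

$$w_k\to w\ \text{ in }L^1\text{ and a.e.},\qquad Xw_k\rightharpoonup Xw\ \text{ in }L^\alpha,\qquad\sigma_k\rightharpoonup\sigma\ \text{ in }L^{\beta'}.$$

By (9) and (10), $\operatorname{div}\sigma=0$.

Let $G_k^-=G_{\inf p_k,\,t_k}$. For $s\ge1$ we have $1\le1-t_k+t_ks\le s\le G_k^-(s)$. Therefore

$$G_k^-\le1+G_k,\qquad G_k\le1+(G_k^-)^{1+2/k}.$$

Apply (8) to $G_k^-$. It follows that, for large $k$, $G_k(|w_k|)$ is bounded in $L^q$ for a fixed $q>1$. By (5) and (7),

$$|w_k\sigma_k|\le C\varepsilon\,G_k(|Xw_k|)+C\varepsilon^{1-\beta}G_k(|w_k|)\qquad\text{for every }\varepsilon\in(0,1].$$

So the products $w_k\sigma_k$ are equi-integrable.

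*Step 2: the limit has finite energy.* Let $P=\bar p$ if $t>0$, and $P=2$ if $t=0$. By (5),

$$|z|^P+|A(z)|^{P'}\le C_t\big(1+A(z)\cdot z\big).$$

If $N_k\to\infty$ slowly enough, then for large $k$ and $|z|\le N_k$ the same inequality holds for $\mathcal A_k(y,z)$, with constant $2C_t$. Put $S_k=\{|Xw_k|\le N_k\}$. Then $\mathbf 1_{S_k}Xw_k$ is bounded in $L^P$ and $\mathbf 1_{S_k}\sigma_k$ is bounded in $L^{P'}$.

Since $|B\setminus S_k|\to0$, these sequences still converge weakly in $L^1$ to $Xw$ and $\sigma$. Hence $Xw\in L^P$ and $\sigma\in L^{P'}$. By (8), $w\in W^{1,P}(B)$.

*Step 3: the energies converge.* Let $\psi\in C_c^\infty(B)$. Testing (10) with $\psi w_k$ gives

$$\int\psi\,\sigma_k\cdot Xw_k=-\int w_k\sigma_k\cdot X\psi-\int H_k\cdot X(\psi w_k)-\int g_k\psi w_k .$$

The last integral tends to zero by Hölder's inequality. The middle one also tends to zero, because the third inequality in (6) and Step 1 give

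$$\int_B|H_k|\big(|w_k|+|Xw_k|\big)\le C\big(\|H_k\|_2+t_k\|H_k\|_\infty\big).$$

By Egorov's theorem, outside a set of arbitrarily small measure, $w$ is bounded and $w_k\to w$ uniformly. Together with the equi-integrability of $w_k\sigma_k$, this yields

$$\int\psi\,\sigma_k\cdot Xw_k\longrightarrow-\int w\,\sigma\cdot X\psi=\int\psi\,\sigma\cdot Xw .$$

The equality is $\operatorname{div}\sigma=0$ tested with $\psi w$, which Step 2 permits. Consequently, for every constant vector $z$,

$$\int\psi\,\big(\sigma_k-\mathcal A_k(y,z)\big)\cdot(Xw_k-z)\longrightarrow\int\psi\,\big(\sigma-A(z)\big)\cdot(Xw-z). \tag{12}$$

*Step 4: conclusion.* By monotonicity, the left side of (12) is nonnegative when $\psi\ge0$. So at almost every point, $(\sigma-A(z))\cdot(Xw-z)\ge0$ for all rational $z$, and hence for all $z$. At such a point take $z=Xw\pm\varepsilon v$, with $v\in\mathbb R^m$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives $\sigma=A(Xw)$. Therefore

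$$\operatorname{div}A(Xw)=0 .$$

If $t>0$, the function $\sum_{i\le m}\zeta_iy_i+tw$ has gradient $\zeta+tXw$ and is $\bar p$-harmonic, so (R) applies. If $t=0$, then (L) applies with $M=I+(\bar p-2)\zeta\otimes\zeta$. In both cases $Xw$ is continuous.

Put $z=Xw(0)$. The number $|\zeta+tz|+t/2$ is positive, because either $t>0$ or $|\zeta|=1$. So for this $z$ the right sides of (11) converge to some $c>0$. By continuity of $Xw$, there is $\rho\in(0,\frac14)$ with

$$\int_{B_{2\rho}}\big(A(Xw)-A(z)\big)\cdot(Xw-z)<c\,|B_\rho| .$$

Use (12) with $\mathbf 1_{B_\rho}\le\psi\le\mathbf 1_{B_{2\rho}}$. Then (11) holds for all large $k$, with $\rho\ge1/k$ and $|z|\le k$. This is a contradiction. ∎

## 4. Improvement of flatness

We now scale Lemma 3 back to equation (1). Let $B_r(x)\subset U$, $\xi\in\mathbb R^m$ and $e>0$. Write $a_0=a(x)$ and $p_0=p(x)$. Call the triple $(r,\xi,e)$ **flat at $x$** if

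$$\big\langle a\,(A_p(Xu)-A_p(\xi))\cdot(Xu-\xi)\big\rangle_{B_r(x)}\le a_0\,(|\xi|+e)^{p_0-2}e^2 .$$

On the left, $a$ and $p$ are the variable coefficient and exponent. The right side increases with $e$, so flatness persists when $e$ is increased.

**Lemma 4.** *There is $c_0\in(0,1)$ with the following property. Let $(r,\xi,e)$ be flat at $x$. Put $\lambda=|\xi|+e$ and $\ell=1+|\log\lambda|$, and suppose that*

$$\operatorname{osc}_{B_r(x)}a+\ell\operatorname{osc}_{B_r(x)}p\le c_0,\qquad\big(\omega_a+\ell\,\omega_p+\lambda^{1-p_0}F\big)(x,r)\le c_0\frac e\lambda. \tag{13}$$

*Then $\langle|Xu-\xi|\rangle_{B_r(x)}\le Ce$, and there is a triple $(\tilde r,\tilde\xi,e/2)$, flat at $x$, with*

$$\delta r\le\tilde r\le r/2,\qquad|\tilde\xi-\xi|\le e/\delta .$$

The second condition in (13) is linear in $e/\lambda$. This is why summability of the data will be enough.

*Proof.* Let $T:B\to B_r(x)$ be dilation by $r$ followed by left translation by $x$. Regard $a,p,f$ as functions on $B$ by composing with $T$. Put

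$$\zeta=\frac\xi\lambda,\qquad t=\frac e\lambda,\qquad b=\frac a{a_0}\lambda^{p-p_0},\qquad w(y)=\frac1e\Big(\frac{u(Ty)}r-\sum_{i\le m}\xi_iy_i\Big).$$

Then $t=1-|\zeta|$ and $(Xu)\circ T=\xi+eXw$. With $\mathcal A$ as in Lemma 3 and $V=bA_p(\zeta)$, homogeneity gives

$$aA_p(\xi+ez)=a_0\lambda^{p_0-2}e\,\big(\mathcal A(y,z)+V/t\big)\qquad\text{for all }z. \tag{14}$$

Hence equation (1) and flatness become (10), with

$$H=\frac{V-\langle V\rangle_B}t,\qquad g=\frac{\lambda^{1-p_0}\,rf}{a_0t}.$$

The required test functions are admissible by Section 2.

By (13), $\lambda^{p-p_0}\le3$. Also $|\zeta|^{p-1}\big|\log|\zeta|\big|\le C$ when $\zeta\ne0$. The mean value theorem in the variables $(a,p)$ therefore gives

$$|b(y)-b(\tilde y)|+|V(y)-V(\tilde y)|\le C\big(|a(y)-a(\tilde y)|+\ell\,|p(y)-p(\tilde y)|\big).$$

Since $b(0)=1$, the first condition in (13) bounds $\|p-p_0\|_\infty$, $\|b-1\|_\infty$ and $t\|H\|_\infty$ by $Cc_0$. The second bounds $\|H\|_2$ and $\|g\|_\theta$ by $Cc_0$. So (9) holds if $c_0$ is small.

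By (5), (6) and (10), $\langle|Xw|\rangle_B\le C$. This is the first assertion. For the second, take $\rho,z$ from Lemma 3 and put $\tilde r=\rho r$ and $\tilde\xi=\xi+ez$. By (14), inequality (11) multiplied by $a_0\lambda^{p_0-2}e^2$ says exactly that $(\tilde r,\tilde\xi,e/2)$ is flat at $x$. ∎

## 5. Iteration and proof of Theorem 1

One proposition gives both boundedness and continuity.

**Proposition 5.** *For each $\eta\in(0,1]$ there is $\kappa\in(0,1)$ with the following property. Let $\Lambda\ge1$, let $(R,0,\Lambda)$ be flat at $x$, and suppose that*

$$I_a(R)+(1+\log\Lambda)I_p(R)+I_f(R)\le\kappa. \tag{15}$$

*Then, with $C$ independent of $\eta$,*

$$\big|\langle Xu\rangle_{B_r(x)}-\langle Xu\rangle_{B_s(x)}\big|\le C\eta\Lambda\qquad\text{for }0<r,s\le\kappa R .$$

*Proof.* Put $h=\eta\Lambda$ and

$$\mu(r)=K\Lambda\big(\omega_a+(1+\log\Lambda)\,\omega_p+F\big)(x,r).$$

If $h\le\lambda\le6\Lambda/\delta$, then $\lambda^{1-p_0}\le\eta^{1-\beta}$ and $1+|\log\lambda|\le C_\eta(1+\log\Lambda)$. Choose $K=K(\eta)$ large and then $\kappa=\kappa(\eta)$ small. By (4) and (15), Lemma 4 then applies to every flat triple with

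$$r\le R,\qquad e\ge\mu(r),\qquad h\le|\xi|+e\le6\Lambda/\delta. \tag{16}$$

By (3), we can also ensure that $\sum_j\mu(r_j)\le h$ whenever $r_0=R$ and $r_{j+1}\le r_j/2$.

Start from $(r_0,\xi_0,e_0)=(R,0,\Lambda)$, which satisfies (16). Given a flat triple $(r_j,\xi_j,e_j)$ satisfying (16), take $r_{j+1}$ and $\xi_{j+1}$ from Lemma 4, and put

$$e_{j+1}=\max\big\{e_j/2,\ \ \mu(r_{j+1}),\ \ h-|\xi_{j+1}|\big\}. \tag{17}$$

The new triple is flat. Of the conditions (16), only the last upper bound needs checking.

For all indices constructed so far, (17) gives

$$e_j\le\max\{2^{-j}\Lambda,\ h\}\le\Lambda .$$

Call an index $l$ *small* if $|\xi_l|<h$. The index $0$ is small. If $l$ is not small, then $e_l\le e_{l-1}/2+\mu(r_l)$. Summing this inequality, we find that if $i<j$ and no small index lies strictly between them, then

$$|\xi_j-\xi_i|\le\frac1\delta\sum_{l=i}^{j-1}e_l\le\frac2\delta\,(e_i+h). \tag{18}$$

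Taking for $i$ the last small index before $j$ gives $|\xi_j|+e_j\le h+4\Lambda/\delta+\Lambda\le6\Lambda/\delta$. So (16) persists, and the construction continues indefinitely.

Fix $J=J(\eta)$ with $2^{-J}\le\eta$, so that $e_j\le h$ for $j\ge J$. Let $J\le i<j$. Split $[i,j]$ at its first and last small indices, if there are any. The slopes at those two indices differ by at most $2h$, and (18) applies to the remaining pieces. Hence

$$|\xi_j-\xi_i|\le2h+8h/\delta. \tag{19}$$

Finally, decrease $\kappa$ so that $\kappa\le\delta^J$. Each $r\le\kappa R$ lies in $(r_{j+1},r_j]$ for some $j\ge J$. By Lemma 4,

$$\big|\langle Xu\rangle_{B_r(x)}-\xi_j\big|\le\delta^{-Q}\big\langle|Xu-\xi_j|\big\rangle_{B_{r_j}(x)}\le Ch .$$

Together with (19), this proves the proposition. ∎

**Proof of Theorem 1.** For $\Lambda\ge1$, the triple $(R,0,\Lambda)$ is flat at $x$ as soon as

$$\big\langle a|Xu|^p\big\rangle_{B_R(x)}\le\nu\Lambda^\alpha. \tag{20}$$

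*Boundedness.* Take $\eta=1$ and $\Lambda=R^{-Q}$. Since $\alpha>1$ and $|Xu|^p\in L^1(U)$, (20) holds for all balls $B_R(x)\subset U$ once $R$ is small. By (2) and $I_f(R)\to0$, so does (15).

Apply Proposition 5 with $s=\kappa R$ and let $r\to0$. For almost every $x$ with $B_R(x)\subset U$, we get

$$|Xu(x)|\le CR^{-Q}+|B_{\kappa R}|^{-1}\|Xu\|_{L^1(U)} .$$

Since $U$ is arbitrary and $R$ may be arbitrarily small, $Xu\in L^\infty_{\rm loc}(\Omega)$.

*Continuity.* We can now fix one $\Lambda\ge1$ for which (20) holds on every ball in $U$. For each $\eta\in(0,1]$, condition (15) holds for all small $R$. By Proposition 5, the continuous functions $x\mapsto\langle Xu\rangle_{B_r(x)}$ converge locally uniformly in $U$ as $r\to0$. Their limit is continuous and equals $Xu$ almost everywhere. ∎

## 6. Removing the logarithm

**Proof of Theorem 2.** The logarithmic weight in (2) was used only for the log-Hölder continuity of $p$, which is now assumed, and for the boundedness of $Xu$. So it suffices to prove boundedness.

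Let $B_R(x)\subset U$, with $R$ small independently of $x$. We construct triples $(r_j,\xi_j,e_j)$, flat at $x$, and nondecreasing numbers $M_j$ such that

$$|\xi_j|+2e_j/\delta\le M_j\le r_j^{-Q}. \tag{21}$$

Start with $r_0=R$, $\xi_0=0$, $M_0=R^{-Q}$ and $e_0=\delta M_0/2$. For small $R$ we have $M_0\ge6/\delta$, and this triple is flat by (20).

At stage $j$ put

$$d_j=\big(\omega_a+(\log M_j)\,\omega_p+F\big)(x,r_j),$$

$$e=\max\{e_j,\,1-|\xi_j|\}+\frac{4M_jd_j}{c_0},\qquad M_{j+1}=M_j\Big(1+\frac{8d_j}{c_0\delta}\Big).$$

Since $\log M_j\le Q\log(1/r_j)$, the hypotheses make $(\log M_j)\operatorname{osc}_{B_{r_j}(x)}p$ and $d_j$ as small as we wish, uniformly in $j$ and $x$, when $R$ is small. In particular $M_{j+1}\le2M_j$. By (21) and $M_j\ge2/\delta$,

$$1\le|\xi_j|+e\le|\xi_j|+2e/\delta\le M_{j+1}\le2M_j .$$

For the flat triple $(r_j,\xi_j,e)$ we thus have $1\le\lambda\le2M_j$ and $\ell\le2\log M_j$, so (13) holds. Lemma 4 gives the next triple, with $e_{j+1}=e/2$. It satisfies (21), because

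$$|\xi_{j+1}|+2e_{j+1}/\delta\le|\xi_j|+2e/\delta\le M_{j+1}\le2r_j^{-Q}\le r_{j+1}^{-Q}.$$

Lemma 4 also gives $\langle|Xu|\rangle_{B_{r_j}(x)}\le CM_j$.

By the definition of $M_{j+1}$,

$$\log M_{j+1}\le\big(1+C(\omega_a+\omega_p+F)(x,r_j)\big)\log M_j .$$

By (3), the product of these factors over all $j$ is at most $2$ when $R$ is small. Hence $M_j\le R^{-2Q}$ for all $j$, and $|Xu(x)|\le CR^{-2Q}$ if $x$ is a Lebesgue point. This proves local boundedness, and continuity follows as in Section 5.

Finally, suppose $a$ and $p$ have a nondecreasing Dini modulus of continuity $\phi$. Then $\omega_a(x,r),\omega_p(x,r)\le\phi(r)$, and

$$\phi(R)\log\frac1R\le2\int_R^{\sqrt R}\phi(r)\frac{dr}r\longrightarrow0 .$$

So the hypotheses of the theorem hold. ∎
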